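\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teor]{Definition}
\newtheorem{Ex}[teor]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\cD}{\overline{D}}
\newcommand{\caso}[1]{\medskip\noindent\underline{\textbf{Case #1.}}~}

\title{Normality and metrizability of the space of valuation domains defined by pseudo-convergent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

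\begin{document}
\maketitle

\begin{abstract}
\noindent Let $V$ be a valuation domain with quotient field $K$, and let $\VV$ be the Zariski-Riemann space of the extensions of $V$ to $K(X)$ defined by pseudo-convergent sequences. For $V$ of rank one, Peruginelli and Spirito proved that $\VV$ is regular, and that it is metrizable if $V$ is countable. We show that, in any rank, $\VV$ is zero-dimensional and monotonically normal, and we determine exactly when it is paracompact, Lindel\"of or metrizable. It is metrizable as soon as it is perfectly normal, and then we find its homeomorphism type. In rank one, $\VV$ is metrizable if and only if $V$ is discrete or $K$ is separable. We also disprove the conjecture that the space of Ostrowski valuation domains, when nonempty, is never locally compact, and we find all the exceptions.\\

\noindent MSC Primary 12J20, 13A18, 13F30; Secondary 54D15, 54D20, 54E35.
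\end{abstract}

\section{Introduction}

Let $V$ be a valuation domain with quotient field $K$, maximal ideal $M$ and residue field $k$. Pseudo-convergent sequences, which go back to Ostrowski \cite{Ostr} and Kaplansky \cite{Kap}, are a classical source of extensions of $V$ to $K(X)$. If $E$ is such a sequence, the rational functions whose values along $E$ eventually lie in $V$ form a valuation domain $V_E$. This construction is due to Loper and Werner \cite{LW} in special cases, and to Peruginelli and Spirito \cite{PS1,PS2} in general. The rings $V_E$ form a subspace $\VV$ of the Zariski-Riemann space of $K(X)$ over $V$.

The ambient space is not even $T_1$. Nevertheless, Peruginelli and Spirito proved that $\VV$ is regular when $V$ has rank one \cite[Theorem 6.15]{PS1}, and deduced that $\VV$ is metrizable if moreover $V$ is countable \cite[Corollary 6.16]{PS1}. They returned to metrizability in \cite{PS3}, again in rank one. There they showed that the sequences with a given breadth form an ultrametric subspace, and that those with a given pseudo-limit form a metrizable subspace exactly when the value group is countable. They also showed that the whole Zariski-Riemann space is not metrizable in the constructible topology if the value group or the residue field is uncountable.

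In this paper we remove the hypothesis on the rank, we strengthen regularity as far as the usual separation axioms allow, and we replace the above conditions for metrizability by one that is necessary and sufficient. The starting point, in Section \ref{sect:base}, is a base of $\VV$ made of balls with finitely many holes (Theorem \ref{teor:base}). It shows at once that $\VV$ is zero-dimensional.

In Section \ref{sect:sep} we prove that $\VV$ is always monotonically normal, hence hereditarily collectionwise normal (Theorem \ref{teor:MN}). We then characterize when $\VV$ is Lindel\"of, paracompact or hereditarily paracompact (Theorems \ref{teor:cover} and \ref{teor:hered}). It is hereditarily paracompact whenever the rank is finite, while in infinite rank paracompactness can fail (Example \ref{ex:stat}).

In Section \ref{sect:metr} we prove that $\VV$ is perfectly normal if and only if it is metrizable, and that this happens if and only if the following two conditions hold (Theorem \ref{teor:metr}):
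\begin{itemize}
\item[-] $K$ has a dense subset which is a countable union of sets $A$ such that $v(a-b)$ takes only finitely many values for $a,b\in A$;
\item[-] $M$ is principal or $k$ is countable.
\end{itemize}
The first condition alone characterizes metrizability in the constructible topology. When $\VV$ is metrizable we determine it up to homeomorphism (Theorem \ref{teor:class}). For example, if $V$ has rank one and is not discrete, then $\VV$ is metrizable exactly when $K$ is separable, and then it is homeomorphic to the space of irrational numbers. Countability of the value group and of the residue field is not enough (Example \ref{ex:metr}).

Section \ref{sect:W} concerns the companion space $\WW$ of Ostrowski valuation domains. It is conjectured in \cite[Remark 6.5]{PS1} that a nonempty $\WW$ is never locally compact. Theorem \ref{teor:W} describes the fields for which this fails; one of them is the Hahn field $\mathbb{F}_q((t^{\R}))$.

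Several ideas come from earlier work. The passage from sequences to chains of balls underlies Kuhlmann's approximation types \cite{Kuh}, and balls with holes are the Swiss cheeses of Holly \cite{Holly}. On the topological side, the closest results we know are those of Pitz \cite{Pitz}, who proved that ray spaces of trees have a similar base and are monotonically normal and ultraparacompact. His trees are well-founded, whereas the ordered set of balls of $K$ is not. To deal with this we adapt two devices from the theory of ordered spaces: an auxiliary well-ordering, as in \cite{HLZ}, and stationary sets, as in \cite{EL}.

\section{Background and notation}\label{sect:background}

Throughout, $V$ is a valuation domain of arbitrary rank which is not a field, and $K$, $M$, $k$ are as above. We write $v$ for the valuation, $\Gamma$ for its value group and $\Q\Gamma$ for the divisible hull of $\Gamma$. We fix an extension $u$ of $v$ to an algebraic closure $\overline{K}$. The field $K$ carries the valuation topology, and ``separable'' means that there is a countable dense subset.

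A sequence $E=\{s_\nu\}$ in $K$, indexed by a limit ordinal, is \emph{pseudo-convergent} if $v(s_\mu-s_\nu)<v(s_\sigma-s_\mu)$ whenever $\nu<\mu<\sigma$. Then $\delta_\nu=v(s_\mu-s_\nu)$ is the same for all $\mu>\nu$, and the \emph{gauge} $\{\delta_\nu\}$ is strictly increasing. An element $\alpha\in\overline K$ is a \emph{pseudo-limit} of $E$ if $u(\alpha-s_\nu)=\delta_\nu$ for all $\nu$. If instead $u(\alpha-s_\nu)\neq\delta_\nu$ for some $\nu$, then $u(\alpha-s_\mu)=\min\{u(\alpha-s_\nu),\delta_\nu\}$ for all $\mu>\nu$, and we denote this eventual value by $\rho(\alpha)$. In particular, $u(\alpha-s_\nu)$ is always either strictly increasing or eventually constant.

By \cite[Theorem 3.8]{PS1} and \cite[Section 3]{PS2}, the set
\[
V_E=\{\phi\in K(X)\mid \phi(s_\nu)\in V\text{ for all large }\nu\}
\]
is a valuation domain of $K(X)$. Let $\VV$ be the set of all the $V_E$. A cofinal subsequence of $E$ defines the same ring, since the sign of $v(\phi(s_\nu))$ is eventually constant (see Lemma \ref{lemma:linear}). Hence in finite rank it is enough to use sequences indexed by $\N$, and in rank one $\VV$ is the space of \cite{PS1}.

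On any set of valuation domains of $K(X)$, let $B(\phi)$ be the subset of those containing $\phi$. The sets $B(\phi)$ are a subbase of the \emph{Zariski topology}; together with their complements they are a subbase of the \emph{constructible topology}. We use the former by default, and write $\VV^\cons$ for the latter.

For $a\in K$ and $\gamma\in\Q\Gamma$, the \emph{open ball} and the \emph{closed ball} of center $a$ and radius $\gamma$ are
\[
D(a,\gamma)=\{x\in K\mid v(x-a)>\gamma\},\qquad \cD(a,\gamma)=\{x\in K\mid v(x-a)\geq\gamma\}.
\]
They coincide if $\gamma\notin\Gamma$. Every element of a ball is a center, two balls are disjoint or comparable, and a ball containing $x\neq y$ contains $\cD(x,v(x-y))$. If $\gamma\in\Gamma$, then $\cD(a,\gamma)$ is the disjoint union of $|k|$ open balls of radius $\gamma$, its \emph{residue balls}.

\begin{lemma}\label{lemma:principal}
If $M$ is principal, every ball is an open ball. If $M$ is not principal, no $D(0,\gamma)$ is a principal $V$-module.
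\end{lemma}
\begin{proof}
In the first case $\Gamma$ has a least positive element $\varepsilon$, and $\cD(a,\gamma)=D(a,\gamma-\varepsilon)$ for $\gamma\in\Gamma$. In the second case $\Gamma$ is densely ordered. Let $\delta\in\Gamma$ with $\delta>\gamma$, and take $m\geq1$ with $m(\delta-\gamma)\in\Gamma$. By density there is a positive $\varepsilon\in\Gamma$ with $m\varepsilon<m(\delta-\gamma)$. Then $\gamma<\delta-\varepsilon$, so $\delta$ is not the least value on $D(0,\gamma)$.
\end{proof}

A $T_1$ space is \emph{zero-dimensional} if it has a base of clopen sets. It is \emph{monotonically normal} if to every point $P$ and open set $U\ni P$ one can assign an open set $H(P,U)$, with $P\in H(P,U)\subseteq U$, so that
\[
H(P,U)\cap H(Q,U')\neq\emptyset\quad\Longrightarrow\quad P\in U'\text{ or }Q\in U.
\]
This property is hereditary and implies collectionwise normality \cite{HLZ}. A normal space is \emph{perfectly normal} if all its open sets are $F_\sigma$. A space is \emph{ultraparacompact} if every open cover is refined by a partition into clopen sets. We shall also use Fodor's lemma: if $S$ is a stationary subset of a regular uncountable cardinal and $g(\alpha)<\alpha$ for all $\alpha\in S$, then $g$ is constant on a stationary subset of $S$.

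\section{A base for the topology of $\VV$}\label{sect:base}

A pseudo-convergent sequence $E$ is either eventually inside or eventually outside any given ball $D$. We set
\[
[D]=\{V_E\in\VV\mid s_\nu\in D\text{ for all large }\nu\},\qquad [K]=\VV.
\]
The condition depends only on the ring $V_E$. Indeed, if $m\geq1$ and $v(c)=m\gamma$, then
\begin{equation}\label{eq:balls}
[\cD(a,\gamma)]=B\left(\frac{(X-a)^m}{c}\right),\qquad \VV\setminus[D(a,\gamma)]=B\left(\frac{c}{(X-a)^m}\right).
\end{equation}
To treat the two topologies together, we call a ball \emph{admissible} if it is an open ball (for $\VV$) or an arbitrary ball (for $\VV^\cons$). Part (a) of the next lemma extends \cite[Lemma 6.14]{PS1}.

\begin{lemma}\label{lemma:clopen}
\begin{enumerate}[(a)]
\item If $D$ is admissible, then $[D]$ is clopen.
\item If $D$ is a ball or $K$, and $D$ is the union of a chain of balls $D_i$, then $[D]=\bigcup_i[D_i]$.
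\item If $\gamma\in\Gamma$, the sets $[D']$, where $D'$ is a residue ball of $\cD(a,\gamma)$, partition $[\cD(a,\gamma)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $s_\mu\in D$ for all $\mu\geq\nu$. In (b), some $D_i$ contains $s_\nu$ and $s_{\nu+1}$, and hence all later terms. In (c), with $D=\cD(a,\gamma)$, we have $\delta_{\nu+1}>\delta_\nu\geq\gamma$, so all terms from $s_{\nu+1}$ on lie in one residue ball. Finally, (a) follows from \eqref{eq:balls} and (b), because $D(a,\gamma)$ is the union of the balls $\cD(a,\gamma')$ with $\gamma'\in\Gamma$ and $\gamma'>\gamma$.
\end{proof}

For $P\in\VV$, let $\CC(P)$ be the chain of all balls $D$ with $P\in[D]$, and let $\LL(P)$ be its intersection. If $P=V_E$, the open balls $D(s_{\nu+1},\delta_\nu)$ belong to $\CC(P)$ and are strictly decreasing, and every member of $\CC(P)$ contains one of them. Thus $\CC(P)$ has no least element, and $\LL(P)$ is the set of pseudo-limits of $E$ in $K$.

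\begin{lemma}\label{lemma:chain}
\begin{enumerate}[(a)]
\item A ball meeting $\LL(P)$ either belongs to $\CC(P)$ or is contained in $\LL(P)$, but not both.
\item If $\CC$ is a nonempty chain of balls with no least element, there is a $P\in\VV$ such that $\CC(P)$ consists of the balls containing some member of $\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Such a ball is comparable with every member of $\CC(P)$, so it contains one of them or is contained in all of them. Both cannot hold, as $\CC(P)$ has no least element.

(b) Choose a strictly decreasing well-ordered family $\{D_\nu\}$ coinitial in $\CC$, and take $s_\nu\in D_\nu\setminus D_{\nu+1}$. For $\nu<\mu<\sigma$, the ball $D_{\nu+1}$ contains $s_\mu$ and $s_\sigma$ but not $s_\nu$. Hence $E=\{s_\nu\}$ is pseudo-convergent, and it is eventually in each $D_\nu$. Conversely, a ball containing $s_\nu$ and $s_{\nu+1}$ meets $D_{\nu+1}$ without being contained in it, so it contains $D_{\nu+1}$. Take $P=V_E$.
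\end{proof}

Applying (b) to the balls containing an element $a\in K$, we get a point $P_a\in\VV$ such that $P_a\in[D]$ if and only if $a\in D$.

The following computation is essentially that of \cite[Theorem 3.3 and Proposition 3.6]{PS1}.

\begin{lemma}\label{lemma:linear}
Let $P=V_E$, and let $\phi=c\prod_i(X-\alpha_i)^{\epsilon_i}\in K(X)$, with $c\neq0$, $\alpha_i\in\overline K$ and $\epsilon_i=\pm1$. Let $S$ be the set of indices $i$ such that $\alpha_i$ is a pseudo-limit of $E$, and let $\lambda=\sum_{i\in S}\epsilon_i$. There is an $\eta\in\Q\Gamma$ such that, for all large $\nu$ and all $t\in D(s_{\nu+1},\delta_\nu)$ different from the $\alpha_i$ with $i\in S$,
\begin{equation}\label{eq:linear}
v(\phi(t))=\eta+\sum_{i\in S}\epsilon_i\,u(t-\alpha_i).
\end{equation}
If moreover $t\notin\LL(P)$, then $\rho(t)>\delta_\nu$ and $v(\phi(t))=\lambda\rho(t)+\eta$. In particular, $v(\phi(s_\mu))=\lambda\delta_\mu+\eta$ for $\mu>\nu$.
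\end{lemma}
\begin{proof}
Take $\nu$ with $\delta_\nu>\rho(\alpha_i)$ for all $i\notin S$. For $t$ in the ball and $\mu>\nu$ we have $v(t-s_\mu)>\delta_\nu$. Taking $\mu$ large gives $u(t-\alpha_i)=\rho(\alpha_i)$ for $i\notin S$, and so \eqref{eq:linear} holds with $\eta=v(c)+\sum_{i\notin S}\epsilon_i\rho(\alpha_i)$. If $t\notin\LL(P)$, then $v(t-s_\mu)=\rho(t)<\delta_\mu$ for large $\mu$, whence $u(t-\alpha_i)=\rho(t)$ for $i\in S$. Finally, $\rho(s_\mu)=\delta_\mu$.
\end{proof}

\begin{Def}
A \emph{standard neighborhood} of $P\in\VV$ is a set
\[
[D]\setminus([D_1]\cup\cdots\cup[D_n]),\qquad n\geq0,
\]
where $D,D_1,\ldots,D_n$ are admissible balls, $D\in\CC(P)$, and $D_i\subseteq\LL(P)$ for all $i$.
\end{Def}
By Lemmas \ref{lemma:clopen} and \ref{lemma:chain}, such a set is clopen and contains $P$.

\begin{teor}\label{teor:base}
In both $\VV$ and $\VV^\cons$, the standard neighborhoods of a point $P$ form a local base at $P$.
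\end{teor}
\begin{proof}
Standard neighborhoods of $P=V_E$ are closed under finite intersections. So it suffices, given $\phi\neq0$, to find one inside $B(\phi)$ if $\phi\in P$ and, for the constructible topology, one disjoint from $B(\phi)$ if $\phi\notin P$.

Keep the notation of Lemma \ref{lemma:linear}, and set
\[
\ell(\gamma)=\lambda\gamma+\eta,\qquad \Sigma=\{\gamma\in\Q\Gamma\mid\gamma\leq\delta_\mu\text{ for some }\mu\}.
\]
The function $\ell$ is constant or has exactly one zero in $\Q\Gamma$. Hence we can take $\nu$ so large that the lemma applies to $D=D(s_{\nu+1},\delta_\nu)$ and that $\ell$ has constant sign on $\Sigma\cap(\delta_\nu,\infty)$. This sign is nonnegative exactly when $\phi\in P$, and it is the sign of $v(\phi(t))$ for all $t\in D\setminus\LL(P)$.

\caso{1} $\LL(P)=\emptyset$ or $\Sigma=\Q\Gamma$.

Then $\LL(P)$ has at most one element. As the terms of a pseudo-convergent sequence are distinct, $[D]$ is contained in $B(\phi)$ if $\phi\in P$, and is disjoint from it otherwise.

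\caso{2} There is an $a\in\LL(P)$, and $\Sigma\neq\Q\Gamma$.

For $i\in S$, the value $u(\alpha_i-a)$ exceeds every element of $\Sigma$. So we can choose $\theta\in\Q\Gamma\setminus\Sigma$ such that $\theta\leq u(\alpha_i-a)$ for all $i\in S$ and $\ell$ has constant sign on $(\delta_\nu,\theta)$. Note that $\cD(a,\theta)\subseteq\LL(P)$. If $t\in D\setminus\cD(a,\theta)$, then $\delta_\nu<v(t-a)<\theta$, and \eqref{eq:linear} gives $v(\phi(t))=\ell(v(t-a))$. Thus $[D]\setminus[\cD(a,\theta)]$ is the required neighborhood in $\VV^\cons$.

For the Zariski topology, suppose that $\phi\in P$. Then $\ell\geq0$ on $(\delta_\nu,\theta)$, and so $\ell(\theta)\geq0$, since $\Q\Gamma$ is divisible. For $i\in S$, the set $\{t\in K\mid u(t-\alpha_i)>\theta\}$ is either empty or an open ball contained in $\cD(a,\theta)$. Let $D_1,\ldots,D_n$ be these balls together with $D(a,\theta)$. If $t\in D\setminus\bigcup_jD_j$, then $u(t-\alpha_i)=v(t-a)\in(\delta_\nu,\theta]$ for all $i\in S$, so $v(\phi(t))=\ell(v(t-a))\geq0$. Therefore $[D]\setminus\bigcup_j[D_j]\subseteq B(\phi)$.
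\end{proof}

\begin{cor}\label{cor:base}
The following hold in both $\VV$ and $\VV^\cons$.
\begin{enumerate}[(a)]
\item The space is Hausdorff and zero-dimensional, and a point $P$ is determined by the open balls in $\CC(P)$.
\item If $E=\{s_\nu\}$ is pseudo-convergent, then $P_{s_\nu}$ converges to $V_E$.
\item Every nonempty open set contains $[D]$ for some open ball $D$.
\end{enumerate}
If $M$ is principal, the two topologies coincide.
\end{cor}
\begin{proof}
If $\phi\in P\setminus Q$, some standard Zariski neighborhood of $P$ misses $Q$; this gives (a). For large $\mu$, the ball $D(s_\mu,\delta_\mu)$ lies in a given member of $\CC(V_E)$ and is disjoint from $\LL(V_E)$; this gives (b) and (c). The last claim follows from Lemma \ref{lemma:principal}.
\end{proof}

\section{Separation and covering properties of $\VV$}\label{sect:sep}

\begin{teor}\label{teor:MN}
For every valuation domain $V$, the spaces $\VV$ and $\VV^\cons$ are monotonically normal. In particular, all their subspaces are collectionwise normal.
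\end{teor}
\begin{proof}
Well-order the admissible balls. Given an open set $U$ and $P\in U$, choose a standard neighborhood $[D]\setminus\bigcup_i[D_i]\subseteq U$ of $P$. Let $D'$ be the first admissible ball in $\CC(P)$ which is contained in $D$. Let $D_i'$ be the first admissible ball with $D_i\subseteq D_i'\subseteq\LL(P)$. Set
\[
H(P,U)=[D']\setminus\bigcup_i[D_i'].
\]
This is a standard neighborhood of $P$ contained in $U$.

Let $(Q,U')$ be a second pair, with corresponding balls $G,G_j,G',G_j'$. Suppose that $H(P,U)$ meets $H(Q,U')$, while $Q\notin U$ and $P\notin U'$. The balls $D'$ and $G'$ meet, and by symmetry we may assume $G'\subseteq D'$. Then $Q\in[D]\setminus U$, so $D_i\in\CC(Q)$ for some $i$, and hence $D_i'\in\CC(Q)$. Thus $D_i'$ and $G'$ are comparable. Since $[G']$ meets $H(P,U)$, we must have
\begin{equation}\label{eq:strict}
D_i'\subsetneq G'.
\end{equation}

No $G_j$ belongs to $\CC(P)$. Otherwise $D_i\subseteq\LL(P)\subseteq G_j\subseteq\LL(Q)\subseteq D_i$, and $D_i=G_j$ would belong to $\CC(P)$, against Lemma \ref{lemma:chain}(a). As $P\notin U'$, it follows that $G\notin\CC(P)$. But $G$ contains $D_i$, so it meets $\LL(P)$, and the same lemma gives $G\subseteq\LL(P)$.

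Now $D_i\subseteq G'\subseteq\LL(P)$, so $G'$ does not precede $D_i'$ in the well-ordering. Likewise, $D_i'\in\CC(Q)$ and $D_i'\subseteq G$, so $D_i'$ does not precede $G'$. Hence $D_i'=G'$, contradicting \eqref{eq:strict}.
\end{proof}

\subsection{Paracompactness}

In this subsection we use only the Zariski topology. Let $\II$ be the set consisting of $K$ and of those $D(0,\gamma)$, with $\gamma\in\Q\Gamma$, that are not principal $V$-modules. By Lemma \ref{lemma:principal}, if $D$ is an open ball or $K$, then
\begin{equation}\label{eq:dich}
D=a+I\text{ with }I\in\II,\quad\text{or}\quad M\text{ is principal and }D=\cD(a,\gamma)\text{ with }\gamma\in\Gamma.
\end{equation}
Each $I\in\II$ is the union of the chain of open balls $J\subsetneq I$ centered at $0$: if $x,y\in I$ and $v(y)<v(x)$, then $x\in D(0,v(y))\subsetneq I$. This chain has countable cofinality exactly when $I$ is countably generated.

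\begin{Def}
A \emph{continuous exhaustion} of $I\in\II$ is an increasing well-ordered family $\{J_\alpha\}$ of open balls $J_\alpha\subsetneq I$ centered at $0$, with union $I$, such that $J_\lambda=\bigcup_{\alpha<\lambda}J_\alpha$ for every limit index $\lambda$.
\end{Def}
A countably generated $I$ has a continuous exhaustion indexed by $\N$. In general, whether one exists depends only on $\Gamma$.

We need an induction principle for balls.

\begin{lemma}\label{lemma:induction}
Let $\UU$ be an open cover of $\VV$, and let $D_0$ be an open ball or $K$. Let $\mathfrak D$ consist of $D_0$ and the open balls contained in it. Suppose that some members of $\mathfrak D$ are called \emph{good}, and that $D\in\mathfrak D$ is good in each of the following cases:
\begin{enumerate}[(1)]
\item every open ball properly contained in $D$ is good;
\item $[D]\setminus([D_1]\cup\cdots\cup[D_n])$ lies in a member of $\UU$, for some good balls $D_1,\ldots,D_n$.
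\end{enumerate}
Then $D_0$ is good.
\end{lemma}
\begin{proof}
Otherwise, let $\CC$ be a maximal chain of members of $\mathfrak D$ that are not good. By (1), it has no least element. Let $P$ be the point given by Lemma \ref{lemma:chain}(b) for $\CC\setminus\{K\}$. Some standard neighborhood $[D]\setminus\bigcup_i[D_i]$ of $P$ lies in a member of $\UU$, and by shrinking $D$ we may assume $D\in\CC$. Each $D_i$ is properly contained in all members of $\CC$, so it is good by maximality. By (2), $D$ is good, a contradiction.
\end{proof}

\begin{teor}\label{teor:cover}
\begin{enumerate}[(a)]
\item $\VV$ is Lindel\"of if and only if every $I\in\II$ is countably generated and, in case $M$ is principal, $k$ is countable.
\item The following are equivalent:
\begin{enumerate}[(i)]
\item every $I\in\II$ has a continuous exhaustion;
\item $\VV$ is ultraparacompact;
\item $\VV$ is paracompact.
\end{enumerate}
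\end{enumerate}
\end{teor}
\begin{proof}
(a) Suppose that $\VV$ is Lindel\"of. For $I\in\II$, the closed set $[I]$ is covered by countably many $[J]$, with $J\subsetneq I$ an open ball centered at $0$. Looking at the points $P_x$, we see that these $J$ cover $I$, so $I$ is countably generated. If $M$ is principal, the closed set $[\cD(0,0)]$ is partitioned into $|k|$ nonempty open sets, so $k$ is countable.

Conversely, fix an open cover $\UU$, and call $D$ good if countably many members of $\UU$ cover $[D]$. Condition (2) of Lemma \ref{lemma:induction} is clear, and (1) follows from \eqref{eq:dich} and Lemma \ref{lemma:clopen}(b),(c). Hence $K$ is good.

(b) (i) $\Longrightarrow$ (ii) Fix $\UU$, and call $D$ good if $[D]$ has a partition into clopen sets, each contained in a member of $\UU$. Such a partition restricts to any clopen subset, and (2) follows. For (1), we use \eqref{eq:dich}. If $D=a+I$ and $\{J_\alpha\}$ is a continuous exhaustion of $I$, then by Lemma \ref{lemma:clopen}(b) the clopen sets $[a+J_0]$ and $[a+J_{\alpha+1}]\setminus[a+J_\alpha]$ partition $[D]$. In the other case the residue balls give a clopen partition. Each piece lies in $[D']$ for some good $D'$, so $D$ is good. By Lemma \ref{lemma:induction}, $K$ is good.

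(ii) $\Longrightarrow$ (iii) is clear.

(iii) $\Longrightarrow$ (i) Suppose that $I\in\II$ has no continuous exhaustion. Then $I$ is the union of a strictly increasing family $\{J_\alpha\}_{\alpha<\kappa}$ of open balls centered at $0$, with $\kappa$ a regular uncountable cardinal. For a limit ordinal $\lambda<\kappa$, let $I_\lambda=\bigcup_{\alpha<\lambda}J_\alpha$. The set $S$ of those $\lambda$ for which $I_\lambda$ is not an open ball is stationary. Indeed, if it missed a closed unbounded set $C$ of limit ordinals, then $\{I_\lambda\}_{\lambda\in C}$ would be a continuous exhaustion.

Let $\lambda\in S$. The open balls containing $I_\lambda$ have intersection $I_\lambda$, because $I_\lambda\subseteq D(0,v(x))$ whenever $x\notin I_\lambda$. So they form a chain with no least element, and Lemma \ref{lemma:chain}(b) gives a point $Q_\lambda\in[I]$ with $\LL(Q_\lambda)=I_\lambda$.

The clopen set $[I]$ is paracompact, so its cover $\{[J_\alpha]\}$ has a point-finite open refinement. For $\lambda\in S$, choose a member $U_\lambda$ of the refinement containing a standard neighborhood $[D]\setminus\bigcup_i[D_i]$ of $Q_\lambda$. Each $D_i$ is properly contained in $I_\lambda$. Hence it meets $J_\alpha$ for all large $\alpha<\lambda$ without containing all of them, and so it lies in one of them. Thus there is a $g(\lambda)<\lambda$ such that
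\[
P_x\in U_\lambda\quad\text{for all }x\in I_\lambda\setminus J_{g(\lambda)}.
\]
By Fodor's lemma, $g$ has a constant value $\beta$ on a stationary set $S'\subseteq S$. If $x\in J_{\beta+1}\setminus J_\beta$, then $P_x\in U_\lambda$ for all $\lambda\in S'$. So there are only finitely many distinct $U_\lambda$ with $\lambda\in S'$, and they all lie in a single $[J_\alpha]$. This is impossible, since $Q_\lambda\notin[J_\alpha]$ for $\lambda>\alpha$.
\end{proof}

\begin{Ex}\label{ex:stat}
Let $S\subseteq\omega_1$ and $\Gamma=\bigoplus_{\alpha<\omega_1}G_\alpha$, where $G_\alpha=\Q$ for $\alpha\in S$ and $G_\alpha=\Z$ otherwise. Order $\Gamma$ by the sign of the last nonzero coordinate. We claim that $\VV$ is paracompact if and only if $S$ is not stationary.

Bounded intervals of $\Gamma$ are countable, so $K$ is the only member of $\II$ that is not countably generated. For a limit $\lambda<\omega_1$, let $I_\lambda$ be the module generated by the elements with value in $\bigoplus_{\alpha<\lambda}G_\alpha$, and let $e_\lambda$ be the element $1$ of $G_\lambda$. If $G_\lambda=\Z$, then $I_\lambda=D(0,-e_\lambda/2)$, while if $G_\lambda=\Q$ then $I_\lambda$ is not an open ball. By the usual interlacing argument, a continuous exhaustion of $K$ contains $I_\lambda$ for a closed unbounded set of $\lambda$. The claim follows.
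\end{Ex}

For the next result we use a theorem of Balogh and Rudin \cite{BR}: a monotonically normal space that is not paracompact contains a closed copy of a stationary subset of a regular uncountable cardinal.

\begin{teor}\label{teor:hered}
$\VV$ is hereditarily paracompact if and only if every $V$-submodule of $K$ is countably generated. In particular, this holds if $V$ has finite rank.
\end{teor}
\begin{proof}
The condition says that $\Gamma$ has no strictly decreasing $\omega_1$-sequence or, changing signs, no strictly increasing one. It holds in finite rank, because then $\Gamma$ embeds in a lexicographically ordered $\R^n$.

Suppose that $\{v(c_\alpha)\}_{\alpha<\omega_1}$ is strictly increasing. For a limit $\lambda<\omega_1$, let $Q_\lambda\in\VV$ be defined by the sequence $\{c_\alpha\}_{\alpha<\lambda}$. A standard neighborhood of $Q_\lambda$ contains $Q_\mu$ for all sufficiently large limit ordinals $\mu\leq\lambda$. Moreover, $Q_\lambda\in[D(0,v(c_\alpha))]$ if and only if $\lambda>\alpha$. Hence $\lambda\mapsto Q_\lambda$ is an embedding of the space of countable limit ordinals, which is not paracompact.

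Now assume the condition. A strictly monotone $\omega_1$-sequence of balls would give one in $\Gamma$, so every chain of balls has a countable cofinal subset and a countable coinitial subset. If some subspace is not paracompact, then by Theorem \ref{teor:MN} and \cite{BR} there is an embedding $f\colon S\to\VV$, with $S$ stationary in a regular uncountable cardinal $\kappa$.

Let $\CC$ be the chain of open balls $D$ such that $f(\alpha)\in[D]$ for all large $\alpha\in S$. It has a countable coinitial subset, so $\CC\subseteq\CC(f(\alpha))$ for all large $\alpha$. As $f$ is injective, Corollary \ref{cor:base}(a) provides, for all large $\alpha\in S$, an open ball $D_\alpha\in\CC(f(\alpha))\setminus\CC$. If $\alpha$ is also a limit point of $S$, continuity gives a $g(\alpha)\in S$ with $g(\alpha)<\alpha$ and $f(S\cap[g(\alpha),\alpha])\subseteq[D_\alpha]$.

By Fodor's lemma, $g$ has a constant value $\beta$ on a stationary set $S'$. The balls $D_\alpha$ with $\alpha\in S'$ belong to $\CC(f(\beta))$, so they form a chain. This chain has a countable cofinal subset, and thus one of its members, say $D$, contains $D_\alpha$ for unboundedly many $\alpha\in S'$. Then $f(S\cap[\beta,\kappa))\subseteq[D]$. Hence $D\in\CC$, against the choice of the $D_\alpha$.
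\end{proof}

\section{Metrizability of $\VV$}\label{sect:metr}

\begin{Def}
A set $A\subseteq K$ is \emph{shallow} if $\Delta(A)=\{v(a-b)\mid a,b\in A,\ a\neq b\}$ is finite. We say that $K$ is \emph{quasi-separable} if it has a dense subset which is a countable union of shallow sets.
\end{Def}

\begin{lemma}\label{lemma:shallow}
Let $A\subseteq K$ be shallow.
\begin{enumerate}[(a)]
\item $v$ takes finitely many values on $A$, and $|A|\leq\max\{|k|,\aleph_0\}$.
\item For every $\gamma\in\Q\Gamma$, the sets $\bigcup_{a\in A}[D(a,\gamma)]$ and $\bigcup_{a\in A}[\cD(a,\gamma)]$ are clopen in $\VV^\cons$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a,b\in A$ and $v(a)<v(b)$, then $v(a)\in\Delta(A)$; this proves the first claim. For the others we use induction on $|\Delta(A)|$, the case $|A|\leq1$ being trivial. Let $\delta=\min\Delta(A)$. Then $A$ lies in a closed ball $G$ of radius $\delta$, and $\delta\notin\Delta(A\cap G')$ for each residue ball $G'$ of $G$. The bound on $|A|$ follows.

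In (b), the balls of the given family either all coincide, or each of them lies in a residue ball of $G$. In the second case, the union meets each $[G']$ in a clopen set, by induction. The sets $[G']$ form a clopen partition of the clopen set $[G]$, so the union is clopen.
\end{proof}

By (a), if $K$ is quasi-separable then $\Gamma$ is countable. Moreover, $K$ is separable if and only if it is quasi-separable and $k$ is countable.

\begin{lemma}\label{lemma:greedy}
Suppose that $\Gamma$ is countable. If $A\subseteq K$ contains no pseudo-convergent sequence, then $A$ is a countable union of shallow sets.
\end{lemma}
\begin{proof}
Well-order $A$, and let $b_0$ be its first element. Fix $a\in A$. As long as $b_i\neq a$, set $\gamma_i=v(a-b_i)$ and let $b_{i+1}$ be the first element of $A\cap D(a,\gamma_i)$. The $\gamma_i$ are strictly increasing, and $v(b_j-b_i)=\gamma_i$ for $j>i$. By hypothesis the process stops, with $b_m=a$. We give $a$ the label $(\gamma_0,\ldots,\gamma_{m-1})$.

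Let $a'\neq a$ have the same label, with associated elements $b'_i$. Since $b_0=b_0'$ and $b_m\neq b'_m$, there is an $i$ with $b_i=b_i'$ and $b_{i+1}\neq b_{i+1}'$. The first relation gives $v(a-a')\geq\gamma_i$, and the second gives $D(a,\gamma_i)\neq D(a',\gamma_i)$. Hence $v(a-a')=\gamma_i$. Thus the elements with a given label form a shallow set, and there are only countably many labels.
\end{proof}

\begin{teor}\label{teor:metr}
For every valuation domain $V$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\VV$ is completely metrizable;
\item $\VV$ is metrizable;
\item $\VV$ is perfectly normal;
\item $K$ is quasi-separable, and $M$ is principal or $k$ is countable.
\end{enumerate}
The same holds for $\VV^\cons$, with {\rm(iv)} replaced by the sole condition that $K$ is quasi-separable.
\end{teor}
\begin{proof}
We treat both topologies at once. Clearly (i) $\Longrightarrow$ (ii) $\Longrightarrow$ (iii).

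(iii) $\Longrightarrow$ (iv) We first prove the following claim.
\begin{quote}
\emph{If the $D_i$ are pairwise disjoint open balls and $a_i\in D_i$, then $\{a_i\}$ is a countable union of sets containing no pseudo-convergent sequence.}
\end{quote}
Write the open set $\bigcup_i[D_i]$ as a union of closed sets $Z_n$, $n\in\N$, and let $A_n=\{a_i\mid P_{a_i}\in Z_n\}$. If $E\subseteq A_n$ were pseudo-convergent, then $V_E\in Z_n$ by Corollary \ref{cor:base}(b). Hence $E$ would eventually lie in some $D_i$, whereas $D_i$ contains at most one element of $A_n$. The claim is proved.

For each $\gamma\in\Gamma$ choose $c_\gamma\in K$ of value $\gamma$. The balls $D(c_\gamma,\gamma)$ are pairwise disjoint, and $\{c_{\gamma_n}\}_{n\in\N}$ is pseudo-convergent whenever $\{\gamma_n\}$ is strictly increasing. By the claim, $\Gamma=\bigcup_n\Gamma_n$, where no $\Gamma_n$ contains an infinite strictly increasing sequence. Then $\Gamma_n\cap(-\Gamma_m)$ contains no infinite strictly monotone sequence, so it is finite. These sets cover $\Gamma$, which is therefore countable.

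For $\gamma\in\Gamma$, let $R_\gamma$ contain exactly one element of each open ball of radius $\gamma$. By the claim and Lemma \ref{lemma:greedy}, $R_\gamma$ is a countable union of shallow sets. Since $\bigcup_\gamma R_\gamma$ is dense, $K$ is quasi-separable.

Finally, consider the Zariski topology, and suppose that $M$ is not principal and $k$ is uncountable. The balls $D(0,\gamma)$ with $\gamma\in\Gamma$, $\gamma<0$, define a point $P$ with $\LL(P)=V$. By Lemma \ref{lemma:principal}, $V$ is not an open ball, so every open ball contained in $V$ lies in a single residue class. Thus every neighborhood of $P$ contains $P_x$ for all $x\in V$ outside finitely many residue classes. It follows that the closed set $\{P\}$ is not a $G_\delta$, against (iii).

(iv) $\Longrightarrow$ (i) We claim that the set of admissible balls is a countable union $\bigcup_n\mathfrak B_n$, where each $\mathfrak B_n$ consists of pairwise disjoint balls and $\bigcup_{D\in\mathfrak B_n}[D]$ is clopen. For $\VV^\cons$, this follows from Lemma \ref{lemma:shallow}(b), because $\Q\Gamma$ is countable and every ball has a center in the given dense set. If $M$ is principal, then $\VV=\VV^\cons$. If $k$ is countable, there are only countably many balls, and we take the $\mathfrak B_n$ to be singletons.

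Give $Y_n=\mathfrak B_n\cup\{K\}$ the discrete topology. Let $f_n(P)\in Y_n$ be the member of $\mathfrak B_n\cap\CC(P)$ if there is one, and $K$ otherwise. Each $f_n$ is locally constant. By Theorem \ref{teor:base} and Corollary \ref{cor:base}(a), the map $f=(f_n)$ is an embedding into the completely metrizable space $\prod_nY_n$.

Every $(x_n)$ in the image of $f$ has the following properties:
\begin{enumerate}[(1)]
\item any two $x_n$ are comparable;
\item for all $m$ and $n$, if $x_m\subseteq D\in\mathfrak B_n$ then $x_n=D$;
\item for every $m$ there is an $n$ with $x_n\subsetneq x_m$.
\end{enumerate}
Conversely, let $(x_n)$ satisfy these conditions. By (1) and (3), Lemma \ref{lemma:chain}(b) applies to the $x_n$ different from $K$, and gives a point $P$. By (2), a ball $D\in\mathfrak B_n$ belongs to $\CC(P)$ if and only if $x_n=D$; that is, $f(P)=(x_n)$. Conditions (1) and (2) define closed sets, and (3) defines a $G_\delta$. Hence the image of $f$ is a $G_\delta$, and so it is completely metrizable.
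\end{proof}

To identify the metrizable spaces $\VV$, we recall three classical characterizations. Let $Y$ be a nonempty, completely metrizable, ultraparacompact space.
\begin{itemize}
\item[-] If $Y$ is compact and has no isolated points, it is homeomorphic to the Cantor set $2^\N$ \cite[Theorem 7.4]{Kec}.
\item[-] If $Y$ is separable and its compact subsets have empty interior, it is homeomorphic to $\N^\N$ \cite[Theorem 7.7]{Kec}.
\item[-] If all nonempty open subsets of $Y$ have the same uncountable weight $\kappa$, it is homeomorphic to $\kappa^\N$, where $\kappa$ is discrete \cite{Stone}.
\end{itemize}

\begin{teor}\label{teor:class}
Suppose that $\VV$ is metrizable. If $k$ is finite and every $D(0,\gamma)$ with $\gamma\in\Q\Gamma$ is principal, then $\VV$ is homeomorphic to $\N\times2^\N$. Otherwise, it is homeomorphic to $\kappa^\N$, where $\kappa=\max\{|k|,\aleph_0\}$.
\end{teor}
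\begin{proof}
By Theorem \ref{teor:metr}, $\VV$ is completely metrizable and $\Gamma$ is countable. By Theorem \ref{teor:cover}, $\VV$ is ultraparacompact. By Lemma \ref{lemma:shallow}(a), $K$ has a dense subset of cardinality at most $\kappa$. Corollary \ref{cor:base}(c) shows that the corresponding points $P_a$ are dense in $\VV$, and that $\VV$ has no isolated points.

Every ball contains $|k|$ disjoint open balls. So, if $k$ is uncountable, all nonempty open subsets of $\VV$ have weight $\kappa$, and we are done. Suppose that $k$ is countable.

If some $D(0,\gamma)$ is not principal, every ball contains a ball $D=D(b,\gamma+\gamma')$ with $\gamma'\in\Gamma$. This $D$ is the union of a chain of smaller open balls, so the closed set $[D]$ is not compact. If all $D(0,\gamma)$ are principal and $k$ is infinite, then no $[D]$ is compact, by Lemma \ref{lemma:clopen}(c). In both cases compact sets have empty interior, so $\VV\cong\N^\N$.

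In the remaining case, every open ball is the union of finitely many residue balls. Lemma \ref{lemma:induction}, with ``good'' meaning ``covered by finitely many members of $\UU$'', shows that $[D]$ is compact for every open ball $D$. Write $K$ as the union of a strictly increasing sequence of open balls $D_n$. The sets $[D_0]$ and $[D_{n+1}]\setminus[D_n]$ form a partition of $\VV$ into clopen Cantor sets.
\end{proof}

In the setting of \cite{PS1} and \cite{PS3}, these results take the following form.

\begin{cor}\label{cor:rankone}
Let $V$ have rank one. Then $\VV$ is zero-dimensional, monotonically normal and hereditarily paracompact, and it is Lindel\"of unless $V$ is discrete with uncountable residue field. It is metrizable if and only if $V$ is discrete or $K$ is separable. If $V$ is not discrete and $K$ is separable, then $\VV$ is homeomorphic to $\N^\N$.
\end{cor}
\begin{proof}
In rank one, $M$ is principal if and only if $V$ is discrete. In that case $K$ is quasi-separable: if $\pi$ generates $M$ and $R\ni0$ is a set of representatives for $k$, the sets $\{\sum_{|i|\leq n}r_i\pi^i\mid r_i\in R\}$ are shallow and their union is dense. Everything now follows from the previous theorems.
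\end{proof}

\begin{Ex}\label{ex:metr}
\begin{enumerate}[(a)]
\item The field $\mathbb C_p$ is uncountable but separable, so $\VV\cong\N^\N$.
\item The Hahn field $\mathbb F_2((t^\Q))$ has countable value group and finite residue field. It is not separable, as the series $\sum_{n\geq1}\epsilon_nt^{-1/n}$, with $\epsilon_n\in\mathbb F_2$, lie in distinct cosets of $V$. Hence $\VV$ is not metrizable, and not even perfectly normal.
\item Let $K=\bigcup_nk(t^{1/n})$ with the $t$-adic valuation and $k$ uncountable. The finite sums $\sum r_\gamma t^\gamma$ with support in a given finite set form a shallow set, so $K$ is quasi-separable. Thus $\VV^\cons$ is metrizable, while $\VV$ is not.
\item Let $K=k(s,t)$ with the lexicographic monomial valuation of rank two. The quotients of polynomials of degree at most $n$ form a shallow set, and $M$ is principal. Hence $\VV$ is metrizable for every $k$. On the other hand, $\mathbb F_2((s))((t))$ with its valuation of rank two is not separable, and its space $\VV$ is not metrizable.
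\end{enumerate}
\end{Ex}

\section{The space of Ostrowski valuation domains}\label{sect:W}

In this section $V$ has rank one, $\Gamma\subseteq\R$, and sequences are indexed by $\N$. The \emph{breadth} of $E=\{s_n\}$ is $\lim_n\delta_n\in\R\cup\{\infty\}$. The sequence is of \emph{algebraic type} if $v(p(s_n))$ is eventually strictly increasing for some $p\in K[X]$, and of \emph{transcendental type} otherwise.

We recall some facts from \cite[Propositions 4.3 and 4.4, Theorems 4.9 and 5.4]{PS1}. The formula $w_E(\phi)=\lim_nv(\phi(s_n))$ defines a real valuation on $K(X)$ exactly when $E$ is of transcendental type or has finite breadth. Its ring $W_E$ contains $V_E$. The two rings are equal if $E$ is of transcendental type, or if its breadth is finite and not in $\Q\Gamma$. Moreover, $W_E=W_F$ if and only if $V_E=V_F$, and this holds when $E$ and $F$ have the same breadth and a common pseudo-limit.

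Let $\WW$ be the set of all the $W_E$, with the Zariski topology. For $\phi\neq0$ and $\gamma\in\Q\Gamma$, the conditions $w_F(\phi)\geq\gamma$ and $w_F(\phi)\leq\gamma$ define open subsets of $\WW$, namely $B(\phi^m/c)$ and $B(c/\phi^m)$, where $v(c)=m\gamma$.

\begin{teor}\label{teor:W}
Suppose that $\WW$ is nonempty. The following are equivalent:
\begin{enumerate}[(i)]
\item $\WW$ is discrete;
\item $\WW$ is locally compact;
\item $k$ is finite, $\Q\Gamma=\R$, and every pseudo-convergent sequence in $K$ is of algebraic type.
\end{enumerate}
\end{teor}
\begin{proof}
(i) $\Longrightarrow$ (ii) is clear.

(ii) $\Longrightarrow$ (iii) For a ball $D$, let $\WW_D=\{W_F\in\WW\mid V_F\in[D]\}$. This set is not contained in any compact subset of $\WW$. To see this, take $a\in D$. The open sets $\{W_F\mid w_F(X-a)\leq\gamma\}$ cover $\WW$, so $w_F(X-a)$ is bounded above on compact sets. But if we fix $W_F\in\WW$ and take $v(c)$ large, then $W_{a+cF}\in\WW_D$, and $w_{a+cF}(X-a)=v(c)+w_F(X)$ is arbitrarily large.

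Suppose that (iii) fails. It suffices to find a $W_E$ such that each basic neighborhood $\bigcap_{j=1}^rB(\phi_j)$ of $W_E$ contains some $\WW_D$. If $V_E=W_E$, this follows from Corollary \ref{cor:base}(c) and the inclusions $V_F\subseteq W_F$. So we may assume that there are no sequences of transcendental type. As $\WW\neq\emptyset$, some sequence has finite breadth. Hence $\Gamma$ is dense in $\R$, and every real number is the breadth of a sequence with pseudo-limit $0$. By the same remark we may then assume $\Q\Gamma=\R$, so that $k$ is infinite.

Let $E$ have pseudo-limit $0$ and breadth $0$. For all $t\in V$ outside finitely many residue classes, and for every zero or pole $\alpha$ of the $\phi_j$, we have
\[
u(t-\alpha)=\min\{0,u(\alpha)\}=\lim_nu(s_n-\alpha).
\]
Thus $v(\phi_j(t))=w_E(\phi_j)\geq0$ for such $t$, and we take $D$ to be one of the remaining residue classes.

(iii) $\Longrightarrow$ (i) Let $W_E\in\WW$. Then $E$ has finite breadth $\delta\in\Q\Gamma$. We construct an open set $\Omega\ni W_E$ and show that any $W_F\in\Omega$, with $F=\{t_n\}$, is equal to $W_E$.

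\caso{1} $E$ has a pseudo-limit $a\in K$.

The ball $\cD(a,\delta)$ is a finite union of balls $D(a_j,\delta)$, with $a_1=a$, and all the $a_j$ are pseudo-limits of $E$. Let
\[
\Omega=\{W_F\mid w_F(X-a_j)=\delta\text{ for all }j\}.
\]
If $W_F\in\Omega$, then $V_F$ lies in no $[D(a_j,\delta)]$, because $v(t_n-a_j)$ is eventually nondecreasing with limit $\delta$. By Lemma \ref{lemma:clopen}(c), $V_F\notin[\cD(a,\delta)]$. Thus $v(t_n-a)$ tends to $\delta$ from below. It follows that $F$ has pseudo-limit $a$ and breadth $\delta$, so $W_F=W_E$.

\caso{2} $E$ has no pseudo-limit in $K$.

Take $p\in K[X]$ with $v(p(s_n))$ eventually strictly increasing. By Lemma \ref{lemma:linear}, there are $\lambda>0$, $\eta$ and $m$ such that $v(p(t))=\lambda\rho(t)+\eta$ for all $t\in D=D(s_{m+1},\delta_m)$, where $\rho$ refers to $E$. In particular, $w_E(p)=\lambda\delta+\eta$. Let
\[
\Omega=\{W_F\mid w_F(X-s_{m+1})\geq\delta_{m+1},\ w_F(p)\geq\lambda\delta+\eta\}.
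\]
If $W_F\in\Omega$, the first inequality shows that $F$ is eventually in $D$. Since $\rho<\delta$ on $K$, the second one gives $\rho(t_n)\to\delta$. Hence $F$ is eventually in each $D(s_{i+1},\delta_i)$, that is, $\CC(V_E)\subseteq\CC(V_F)$. A ball in $\CC(V_F)\setminus\CC(V_E)$ would be contained in $\LL(V_E)=\emptyset$. So the two chains are equal. By Corollary \ref{cor:base}(a), $V_F=V_E$, and thus $W_F=W_E$.
\end{proof}

\begin{Ex}
The Hahn field $K=\mathbb F_q((t^\R))$ is maximally valued, so every pseudo-convergent sequence has a pseudo-limit in $K$ \cite{Kap}, and is therefore of algebraic type. The space $\WW$ is nonempty, and by Theorem \ref{teor:W} it is discrete, hence locally compact. This disproves the conjecture in \cite[Remark 6.5]{PS1}. By the same theorem, the conjecture does hold whenever $k$ is infinite or $\Q\Gamma\neq\R$.
\end{Ex}

\end{document}
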